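\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs,enumitem}
\usepackage[all]{xy}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Theox}{Theorem}
\renewcommand{\theTheox}{\Alph{Theox}}
\theoremstyle{definition}
\newtheorem{Example}[Theo]{Example}
\setlist[enumerate]{label={\rm(\alph*)}}

\newcommand{\add}{\operatorname{add}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\opp}{^{\rm op}}
\newcommand{\otimesL}{\otimes^{\mathbf L}}
\newcommand{\D}[1]{\mathscr{D}(#1)}
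\newcommand{\Db}{\mathscr{D}^{\rm b}}
\newcommand{\Kp}{\mathscr{K}^{\rm b}({\rm proj})}
\newcommand{\Ki}{\mathscr{K}^{\rm b}({\rm inj})}
\newcommand{\eps}{\varepsilon}

\title{Stratifying ideals, eventually self-orthogonal modules and Iwanaga--Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Cruz and Koenig have shown that an Iwanaga--Gorenstein algebra which is standardly stratified on one side is properly stratified. We extend this theorem to chains of stratifying ideals with no projectivity assumed on either side, and we determine the corner algebras for which this is possible. All stratifying ideals with corner algebra $C$ in Iwanaga--Gorenstein algebras have finite projective dimension on both sides if and only if every generator-cogenerator of $C$ with eventually vanishing self-extensions has finite projective and injective dimension. In particular, a fully stratified Iwanaga--Gorenstein algebra is properly stratified when its strata are complete intersections, group algebras or monomial algebras. For arbitrary strata this is false, and the smallest counterexample has dimension ten.
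\end{abstract}

\section{Introduction}

Quasi-hereditary, properly stratified and standardly stratified algebras all belong to the class of stratified algebras of Cline, Parshall and Scott \cite{CPS}. Let $R$ be a finite dimensional algebra over a field $k$, and let $e_1,\ldots,e_n$ be orthogonal idempotents with sum $1$. Put
\[
R_i=R/R(e_{i+1}+\cdots+e_n)R,\qquad L_i=R_ie_iR_i,\qquad C_i=e_iR_ie_i .
\]
The idempotents define a \emph{stratification} if each \emph{layer} $L_i$ is a non-zero stratifying ideal of $R_i$. The algebras $C_i$ are its \emph{strata}. The stratification is \emph{full} if the $e_i$ are primitive, and then the strata are local. A basic algebra is left standardly stratified, right standardly stratified or properly stratified when it has a full stratification whose layers are projective on the left, on the right or on both sides, respectively.

For algebras of finite global dimension, all four classes reduce to the quasi-hereditary algebras. For Iwanaga--Gorenstein algebras, the Comparison Theorem of Chen, Cruz and Koenig \cite[Theorem 4.1]{CCK} identifies the last three classes; see also Tsukamoto \cite[Corollary 4.9]{Tsu} and the earlier work \cite{CM}. Its proof starts from a half recollement of bounded derived categories, which is supplied by a layer that is projective on one side. A general stratification supplies no such half recollement. We show that the following condition on a stratum $C$ can take its place.
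\begin{itemize}
\item[(T)] Every generator-cogenerator $X$ of $C$ with $\Ext^l_C(X,X)=0$ for $l\gg0$ has finite projective dimension and finite injective dimension.
\end{itemize}
This is a weak form of the generalised Auslander--Reiten condition \cite{DP} for $C$ and $C\opp$, in which only generator-cogenerators are tested.

\begin{Theox}[\bf Comparison Theorem \ref{comparison}]\label{A}
Let $R$ be an Iwanaga--Gorenstein algebra with a full stratification. Assume, for each $i\geq2$, that $C_i$ satisfies {\rm(T)} or that $L_i$ is projective on at least one side. Then $R$ is properly stratified.
\end{Theox}

The theorem of \cite{CCK} is the case where all layers are projective on the same side. Condition (T) holds for commutative complete intersections, for group algebras, for monomial algebras, and for split local algebras with radical cube zero of dimension other than four (Propositions \ref{classes} and \ref{short}). For Iwanaga--Gorenstein algebras with such strata, all four classes therefore coincide.

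Theorem \ref{A} is proved by removing one stratum at a time. Our second result shows that (T) is exactly the condition under which this step always works. The stratum need not be local.

\begin{Theox}[\bf Characterisation Theorem \ref{char}]\label{B}
For a finite dimensional algebra $C$, the following conditions are equivalent.
\begin{enumerate}
\item $C$ satisfies {\rm(T)}.
\item Every recollement $(\D B,\D R,\D C)$ of finite dimensional algebras in which $R$ is Iwanaga--Gorenstein restricts to bounded derived categories.
\item Whenever $R$ is Iwanaga--Gorenstein and $ReR$ is a stratifying ideal with $eRe\cong C$, the ideal $ReR$ has finite projective dimension on both sides.
\end{enumerate}
\end{Theox}

The main work lies in (c)$\Rightarrow$(a), where an Iwanaga--Gorenstein algebra has to be built from $C$ and $X$. The closest earlier construction is that of Chen, Fang and Xi \cite{CFX}, who turn self-orthogonal modules over symmetric algebras into stratifying ideals of symmetric algebras. Combined with the counterexample to Tachikawa's second conjecture in \cite{OAI}, it produces stratifying ideals of infinite projective dimension. Our construction is different. It applies to every algebra $C$, Iwanaga--Gorenstein or not, and it needs vanishing only in large degrees. It also shows that the lifting of half recollements in \cite[Proposition 4.3]{CCK} holds for a given $C$ and all Iwanaga--Gorenstein $R$ precisely when $C$ satisfies Gorenstein symmetry (Corollary \ref{half}).

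One might still hope that, for \emph{full} stratifications, the hypothesis in Theorem \ref{A} can be omitted, as it can for finite global dimension. It cannot.

\begin{Theox}[\bf Theorem \ref{counter} and Corollary \ref{minimal}]\label{C}
Suppose that $k$ is not algebraic over a finite field. There is an Iwanaga--Gorenstein algebra of dimension $10$ that is fully stratified with self-injective strata, but is neither left nor right standardly stratified for this ordering. No example of smaller dimension exists. In dimension $18$ there is an example that is not standardly stratified on either side for any ordering.
\end{Theox}

We do not claim that the algebras built for Theorem \ref{B} are fully stratified. Whether every local algebra violating (T) is the top stratum of a fully stratified counterexample is settled here, affirmatively, only for split local algebras with radical cube zero.

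Section 2 collects facts on stratifying ideals and on condition (T). Section 3 contains the construction and the proof of Theorem \ref{B}. In Section 4 we deduce Theorem \ref{A} and treat half recollements. Section 5 is devoted to examples and to Theorem \ref{C}.

\section{Stratifying ideals and eventually self-orthogonal modules}

\paragraph{General conventions}
Algebras and modules are finite dimensional over $k$, and modules are left modules unless stated otherwise. We write $D=\Hom_k(-,k)$, and $\Omega$ for the kernel of a projective cover. The unbounded derived category of all $R$-modules is $\D R$, and $\Db(R)$ consists of the complexes with finite dimensional total cohomology. The smallest thick subcategory containing $Y$ is $\thick(Y)$. Thus $\Kp=\thick(R)$ is the category of perfect complexes, and $\Ki=\thick(DR)$. The algebra $R$ is Iwanaga--Gorenstein if and only if these two categories are equal. A \emph{generator-cogenerator} is a module $X$ with $R,DR\in\add X$. Over a local algebra, projective and injective dimensions of non-zero modules are $0$ or $\infty$. A local algebra is \emph{split} if its simple module has dimension one.

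\subsection{Stratifying ideals and recollements}

For algebras $B,R,C$ we consider recollements
\begin{equation}\label{rec}
\xymatrix@C=5em{
\D B\ar[r]|{\ i_*\ }&\D R\ar[r]|{\ j^*\ }\ar@/_1.2pc/[l]_{i^*}\ar@/^1.2pc/[l]^{i^!}&\D C.\ar@/_1.2pc/[l]_{j_!}\ar@/^1.2pc/[l]^{j_*}}
\end{equation}
So $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$ are adjoint triples, the functors $i_*,j_!,j_*$ are fully faithful, $j^*i_*=0$, and each $Y\in\D R$ lies in triangles
\begin{equation}\label{triangles}
j_!j^*Y\to Y\to i_*i^*Y\to,\qquad i_*i^!Y\to Y\to j_*j^*Y\to .
\end{equation}
As in \cite{CCK}, the \emph{upper half} consists of $i^*,i_*,j_!,j^*$, and the \emph{lower half} of $i_*,i^!,j^*,j_*$.

For an idempotent $e$, the ideal $ReR$ is \emph{stratifying} if multiplication $Re\otimes_{eRe}eR\to R$ is injective and $\Tor^{eRe}_l(Re,eR)=0$ for $l>0$. This holds when $ReR$ is projective on one side \cite[2.1.2]{CPS}. A stratifying ideal induces a recollement \eqref{rec} with $B=R/ReR$, $C=eRe$ and $j^*Y=eY$; see \cite[Lemma 3.7]{CCK}.

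\begin{Lem}\label{pd}
If $ReR$ is stratifying and $C=eRe$, then $\pd_RReR=\pd_CeR$ and $\pd_{R\opp}ReR=\pd_{C\opp}Re$.
\end{Lem}
\begin{proof}
The functor $Re\otimes_C-$ sends a projective resolution of $eR$ to one of $ReR$. It induces an equivalence $\add C\to\add Re$, so it preserves minimality. The other side is symmetric.
\end{proof}

We use two known results on restriction of functors.

\begin{Lem}[{\cite[Lemma 2.7]{AKLY}, \cite{QH}; see \cite[Lemmas 3.8 and 3.9]{CCK}}]\label{adj}
Let $F$ be a triangle functor between the unbounded derived categories of two algebras, with right adjoint $G$.
\begin{enumerate}
\item $F$ restricts to $\Kp$ if and only if $G$ has a right adjoint, if and only if $G$ restricts to $\Db$.
\item $F$ restricts to $\Db$ if and only if $G$ restricts to $\Ki$.
\end{enumerate}
\end{Lem}

\begin{Lem}[{\cite[Proposition 3.4]{CK}}]\label{outer}
If \eqref{rec} restricts to $\Db$ and $R$ is Iwanaga--Gorenstein, then so are $B$ and $C$.
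\end{Lem}

\subsection{Condition (T)}

Call $Y\in\Db(C)$ \emph{eventually self-orthogonal} if $\Hom(Y,Y[l])=0$ for $l\gg0$.

\begin{Lem}\label{thick}
\begin{enumerate}
\item If $Y$ is eventually self-orthogonal and $Y',Y''\in\thick(Y)$, then $\Hom(Y',Y''[l])=0$ for $l\gg0$.
\item If moreover $C,DC\in\thick(Y)$, then $\thick(Y)=\thick(X)$ for an eventually self-orthogonal generator-cogenerator $X$.
\item Over a local algebra, a generator-cogenerator of finite projective or finite injective dimension is both projective and injective.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) In each variable, eventual vanishing is preserved by shifts, cones and direct summands.

(b) Truncating a projective resolution of $Y$ gives a triangle $P\to Y\to X_0[l]\to$ with $P$ perfect and $X_0$ a module. Take $X=X_0\oplus C\oplus DC$ and use (a).

(c) If $\pd X<\infty$, then $X$ is projective, and so is $DC$. Thus $C$ is self-injective and $X$ is injective. The other case is dual.
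\end{proof}

The next statement is a standard consequence of known results.

\begin{Prop}\label{classes}
Commutative local complete intersections, group algebras of finite groups and monomial algebras satisfy {\rm(T)}.
\end{Prop}
\begin{proof}
Let $X$ be an eventually self-orthogonal generator-cogenerator. Algebras of the first two kinds are self-injective, so for them it suffices to show $\pd X<\infty$. Over a complete intersection this follows from the vanishing of $\Ext^{2l}(X,X)$ for a single $l\geq1$, by \cite[Theorem 4.2]{AB}. For a finite group $G$ and a simple module $S$, the $H^*(G,k)$-module $\Ext^*(X,S)$ is finitely generated \cite{Ev}. The action factors through the finite dimensional algebra $\Ext^*(X,X)$. Hence $\Ext^l(X,S)=0$ for $l\gg0$.

Over a monomial algebra, second syzygies are direct sums of left ideals generated by paths \cite{ZH}. So there is one module $Y\in\thick(X)$ with $\Omega^lX\in\add Y$ for all $l$. By Lemma \ref{thick}(a),
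$\Ext^1(\Omega^{l-1}X,\Omega^lX)=\Ext^l(X,\Omega^lX)=0$ for $l\gg0$. Thus $\pd X<\infty$. The same argument for $DX$ gives $\id X<\infty$.
\end{proof}

\section{Characterising condition (T) via recollements}

In this section we establish Theorem \ref{B} in the following more precise form.

\begin{Theo}\label{char}
Let $C$ be an algebra. As \eqref{rec} runs through the recollements with $R$ Iwanaga--Gorenstein, the subcategories $\thick(j^*R)$ are exactly the subcategories $\thick(X)$, where $X$ is an eventually self-orthogonal generator-cogenerator of $C$. Each of them arises from a stratifying ideal. Moreover, conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{B} are equivalent.
\end{Theo}

There are three ingredients.
\begin{enumerate}[label=(\arabic*)]
\item A recollement with Iwanaga--Gorenstein middle term yields a module $X$ whose homological dimensions decide which halves restrict to $\Db$ (Subsection \ref{s1}).
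\item In an iterated trivial extension of an arbitrary algebra $\Lambda$, one copy of $D\Lambda$ can be replaced by a bimodule syzygy, and the result is Iwanaga--Gorenstein (Subsection \ref{s2}).
\item For a suitable $\Lambda$, passing to a high syzygy removes the finitely many Tor groups that prevent a certain ideal from being stratifying (Subsection \ref{s3}).
\end{enumerate}

\subsection{The generator-cogenerator attached to a recollement}\label{s1}

\begin{Prop}\label{attached}
Let \eqref{rec} be a recollement with $R$ Iwanaga--Gorenstein. Then
\[\thick(j^*R)=\thick(j^*DR)=\thick(X)\]
for an eventually self-orthogonal generator-cogenerator $X$ of $C$. For any such $X$ the following hold.
\begin{enumerate}
\item The lower half restricts to $\Db$ if and only if $\pd X<\infty$. The upper half does so if and only if $\id X<\infty$.
\item Suppose that \eqref{rec} is induced by a stratifying ideal $ReR$. Then $\pd_RReR<\infty$ if and only if $\pd X<\infty$, and $\pd_{R\opp}ReR<\infty$ if and only if $\id X<\infty$.
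\item If in {\rm(b)} the algebra $C$ is local, then $ReR$ is either projective on both sides or of infinite projective dimension on both sides.
\end{enumerate}
\end{Prop}
\begin{proof}
By Lemma \ref{adj}, the functors $i^*$ and $j_!$ restrict to $\Kp$, the functors $i_*$ and $j^*$ to $\Db$, and $j_*$ to $\Ki$. Since $\thick(R)=\thick(DR)$, we get $\thick(j^*R)=\thick(j^*DR)$, and this category contains $C\cong j^*j_!C$ and $DC\cong j^*j_*DC$. The first triangle in \eqref{triangles} shows that $j_!j^*R\in\Db(R)$. As $\id_RR<\infty$,
\[\Hom(j^*R,j^*R[l])\cong\Hom(j_!j^*R,R[l])=0\qquad\text{for }l\gg0 .\]
Now Lemma \ref{thick}(b) provides $X$.

(a) By Lemma \ref{adj}, $j_*$ restricts to $\Db$ if and only if $j^*R$ is perfect, that is, $\pd X<\infty$. Likewise $j_!$ restricts to $\Db$ if and only if $j^*DR\in\Ki$, that is, $\id X<\infty$. In these two cases $i_*i^!$ and $i_*i^*$, respectively, restrict to $\Db$ by \eqref{triangles}. It remains to see that $i_*Y\in\Db(R)$ implies $Y\in\Db(B)$. The space $\bigoplus_l\Hom(i^*R,Y[l])\cong\bigoplus_lH^l(i_*Y)$ is finite dimensional. Since $i^*R$ is a compact generator of $\D B$, we have $B\in\thick(i^*R)$. So $\bigoplus_lH^l(Y)$ is finite dimensional too.

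(b) Here $j^*R=eR$ and $j^*DR=D(Re)$, and Lemma \ref{pd} applies.

(c) Combine (b) with Lemmas \ref{thick}(c) and \ref{pd}.
\end{proof}

\subsection{Iwanaga--Gorenstein algebras from bimodule syzygies}\label{s2}

Let $\Lambda$ be any algebra, let $a\geq1$, and put $m=2a$. Let $\Gamma$ be the $m$-th replicated algebra of $\Lambda$. It has orthogonal idempotents $\eps_0,\ldots,\eps_m$ with sum $1$, its non-zero components are
\[\eps_i\Gamma\eps_i=\Lambda\quad(0\leq i\leq m),\qquad \eps_{i+1}\Gamma\eps_i=D\Lambda\quad(0\leq i<m),\]
and the product of any two copies of $D\Lambda$ is zero. The projective modules $P_i=\Gamma\eps_i$ satisfy
\begin{equation}\label{projinj}
P_i\cong D(\eps_{i+1}\Gamma)\qquad(0\leq i<m).
\end{equation}
Let $W=\eps_0W\eps_m$ be a further copy of $D\Lambda$. It is a $\Gamma$-bimodule through the projections $\Gamma\to\eps_0\Gamma\eps_0$ on the left and $\Gamma\to\eps_m\Gamma\eps_m$ on the right. The trivial extension $\Gamma\ltimes W$ is a self-injective orbit algebra of the repetitive algebra of \cite{HW}. We modify it as follows.

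Put $W_0=W$. For $0\leq j<a$, define $W_{j+1}$ as the kernel of the surjective multiplication map
\[Q_j=\bigoplus_{p,q}\Gamma\eps_p\otimes_k\eps_pW_j\eps_q\otimes_k\eps_q\Gamma\longrightarrow W_j .\]
With $U=W_a$ we obtain an exact sequence of bimodules
\begin{equation}\label{res}
0\to U\to Q_{a-1}\to\cdots\to Q_0\to W\to0 .
\end{equation}
By induction, $\eps_pW_j\eps_q=0$ unless $p\leq j$ and $q\geq m-j$. Hence $U\eps_i=0$ for $i<a$. Together with \eqref{projinj}, it also follows that, as left modules,
\begin{equation}\label{support}
Q_j\in\add(P_0\oplus\cdots\oplus P_{a-1}),\qquad DQ_j\in\add(P_a\oplus\cdots\oplus P_{m-1}).
\end{equation}

\begin{Prop}\label{gor}
The trivial extension $R=\Gamma\ltimes U$ is Iwanaga--Gorenstein.
\end{Prop}

The evaluation map used below is dual to a map that appears in the formula of Minamoto and Yamaura \cite{MY} for the self-injective dimension of a trivial extension. We argue directly.

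\begin{proof}
The construction is left-right symmetric: passing to opposite algebras replaces $\Lambda$ by $\Lambda\opp$ and $\eps_i$ by $\eps_{m-i}$. So it suffices to prove that the left module $DR$ is perfect. Put $\mathcal P=\thick(P_0\oplus\cdots\oplus P_{m-1})\subseteq\D\Gamma$.

\smallskip
\emph{Step 1. Restriction along $R\to\Gamma$ sends $\mathcal P$ to perfect complexes over $R$.}
There are exact sequences of $R$-modules
\[0\to U\eps_i\to R\eps_i\to P_i\to0 .\]
For $i<a$ we have $U\eps_i=0$, so $P_i$ is projective over $R$. For any $i<m$ we have $W\eps_i=0$. Multiplying \eqref{res} on the right by $\eps_i$ therefore gives a split exact sequence, and $U\eps_i\in\add(P_0\oplus\cdots\oplus P_{a-1})$ by \eqref{support}. Thus $\pd_RP_i\leq1$.

\smallskip
For a bounded complex $E$ of $\Gamma$-bimodules, let
\[\ev_E\colon E\otimesL_\Gamma DE\to E\otimes_\Gamma DE\to D\Gamma\]
be the morphism in $\D\Gamma$ given by $u\otimes f\mapsto(\gamma\mapsto f(\gamma u))$, with the usual signs. A chain map $\alpha\colon E\to E'$ of such complexes satisfies
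\begin{equation}\label{dinat}
\ev_{E'}\circ(\alpha\otimes1)=\ev_E\circ(1\otimes D\alpha)\qquad\text{on }E\otimesL_\Gamma DE' .
\end{equation}

\emph{Step 2. The cone of $\ev_U$ lies in $\mathcal P$.}
Equivalently, $\ev_U$ is invertible in the Verdier quotient $\D\Gamma/\mathcal P$. As a left module, $DW\cong P_m$. So $W\otimesL_\Gamma DW\cong W$, and $\ev_W$ is the inclusion of the direct summand $D(\eps_0\Gamma)$ of $D\Gamma$. By \eqref{projinj}, $\ev_W$ is invertible modulo $\mathcal P$.

Let $E$ be the complex $U\to Q_{a-1}\to\cdots\to Q_0$, placed in degrees $-a,\ldots,0$. Applying \eqref{dinat} to the quasi-isomorphism $E\to W$ shows that $\ev_E$ is invertible modulo $\mathcal P$.

Now let $\alpha\colon E\to U[a]$ be the projection. Its kernel is the complex $Q=(Q_{a-1}\to\cdots\to Q_0)$. The cone of $\alpha\otimes1$ is a shift of $Q\otimes_\Gamma DU$. The terms of this complex are finite direct sums of modules $P_p$ with $p<a$, so it lies in $\mathcal P$. The cone of $1\otimes D\alpha$ is $E\otimesL_\Gamma DQ\cong W\otimesL_\Gamma DQ$. It vanishes by \eqref{support}, since $W\otimes_\Gamma P_i=0$ for $i<m$. By \eqref{dinat}, the morphism $\ev_{U[a]}$ is invertible modulo $\mathcal P$. Up to sign, this morphism is $\ev_U$.

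\smallskip
\emph{Step 3. $DR$ is perfect.}
The dual of \eqref{res} is a finite projective resolution $F\to DU$ of left $\Gamma$-modules, by \eqref{support} and because $DW\cong P_m$. Over $\Gamma$ we have $DR=D\Gamma\oplus DU$, so $F\to DU$ extends to an $R$-linear chain map $\psi\colon R\otimes_\Gamma F\to DR$. It fits into a commutative diagram of complexes of $R$-modules with exact rows:
\[
\xymatrix{
0\ar[r]&U\otimes_\Gamma F\ar[r]\ar[d]^{\ev_U}&R\otimes_\Gamma F\ar[r]\ar[d]^{\psi}&F\ar[r]\ar[d]^{\simeq}&0\\
0\ar[r]&D\Gamma\ar[r]&DR\ar[r]&DU\ar[r]&0.}
\]
Thus $\psi$ and $\ev_U$ have isomorphic cones in $\D R$. This cone is perfect by Steps 1 and 2. Since $R\otimes_\Gamma F$ is perfect, so is $DR$.
\end{proof}

\subsection{Realising eventually self-orthogonal modules}\label{s3}

\begin{Prop}\label{realise}
Let $X$ be a generator-cogenerator of $C$, and let $a\geq1$ be such that $\Ext^l_C(X,X)=0$ for all $l\geq a$. Then there is an Iwanaga--Gorenstein algebra $R$ with a stratifying ideal $ReR\neq R$ such that $eRe=C$ and, up to projective summands, $eR\cong\Omega^a(X\oplus DC)$ as $C$-modules. In particular, $\thick(eR)=\thick(X)$.
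\end{Prop}
\begin{proof}
Take
\[\Lambda=\begin{pmatrix}C&0\\DX&k\end{pmatrix},\qquad e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\]
and let $R=\Gamma\ltimes U$ be the algebra of Proposition \ref{gor}. Regard $e$ as an element of $\eps_0\Gamma\eps_0$. Then $e\Gamma=e\Lambda=C$ and $Ue=0$. So
\[eRe=C,\qquad Re=\Gamma e,\qquad eR=C\oplus eU .\]
As right and left $C$-modules, respectively,
\[\Gamma e=\Lambda e\oplus D(e\Lambda)=C\oplus DX\oplus DC,\qquad eW=D(\Lambda e)=DC\oplus X .\]
These lie in $\add DX$ and $\add X$. Since $D\Tor^C_l(DX,X)\cong\Ext_C^l(X,X)$, we obtain
\begin{equation}\label{tor}
\Tor_l^C(\Gamma e,eW)=0\qquad(l\geq a).
\end{equation}
Each $eQ_j$ is a free $C$-module, because $e\Gamma=C$. By \eqref{res}, $eW_j$ is therefore a $j$-th syzygy of $eW$ up to projective summands. This proves the assertions about $eR$. With \eqref{tor}, it also gives $\Tor^C_l(Re,eR)=0$ for $l>0$.

The multiplication map $Re\otimes_CeR\to R$ is the direct sum of the inclusion $\Gamma e\subseteq\Gamma$ and of $\mu\colon\Gamma e\otimes_CeU\to U$. Followed by the inclusion $U\subseteq Q_{a-1}$, the map $\mu$ equals the composite
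\[\Gamma e\otimes_CeU\to\Gamma e\otimes_CeQ_{a-1}\to Q_{a-1}.\]
The first map has kernel $\Tor_1^C(\Gamma e,eW_{a-1})\cong\Tor^C_a(\Gamma e,eW)=0$. The second is injective, because $\Gamma e\otimes_Ce\Gamma=\Gamma e\to\Gamma$ is injective and $Q_{a-1}$ is a projective left $\Gamma$-module. Hence $ReR$ is stratifying.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
The description of the subcategories $\thick(j^*R)$ is the combination of Propositions \ref{attached} and \ref{realise}. Proposition \ref{attached} also gives (a)$\Rightarrow$(b)$\Rightarrow$(c). Assume (c), and let $X$ be an eventually self-orthogonal generator-cogenerator. The ideal $ReR$ of Proposition \ref{realise} then has finite projective dimension on both sides. By Proposition \ref{attached}(b), $\pd X$ and $\id X$ are finite. So (a) holds.
\end{proof}

Since $C\oplus DC\in\add X$ for every generator-cogenerator $X$, we can also say which algebras $C$ occur at all.

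\begin{Cor}\label{occur}
An algebra $C$ is the corner algebra $eRe$ of a stratifying ideal in some Iwanaga--Gorenstein algebra $R$ if and only if $\Ext^l_C(DC,C)=0$ for $l\gg0$. \qed
\end{Cor}

\section{Gorenstein stratified algebras}

We now turn to the comparison theorem, which we state for stratifications that need not be full. It contains Theorem \ref{A}.

\begin{Theo}\label{comparison}
Let $R$ be an Iwanaga--Gorenstein algebra with a stratification $e_1,\ldots,e_n$. Assume that for each $i\geq2$ one of the following holds:
\begin{enumerate}[label={\rm(\roman*)}]
\item $C_i$ satisfies {\rm(T)};
\item $C_i$ is local, and $L_i$ has finite projective dimension over $R_i$ on one side.
\end{enumerate}
Then all $R_i$ and all $C_i$ are Iwanaga--Gorenstein. Each $L_i$ has finite projective dimension over $R_i$ on both sides, and is projective on both sides when $C_i$ is local. In particular, if the stratification is full, then $R$ is properly stratified.

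Conversely, every algebra violating {\rm(T)} is the stratum $C_2$ of a stratification $e_1,e_2$ of an Iwanaga--Gorenstein algebra for which this conclusion fails.
\end{Theo}
\begin{proof}
We use induction on $n$. For $n=1$ we have $R=L_1=C_1$. Let $n\geq2$, and let $X$ be the $C_n$-module that Proposition \ref{attached} attaches to the ideal $L_n$. Both $\pd X$ and $\id X$ are finite. In case (i) this is condition (T). In case (ii) it follows from parts (b) and (c) of Proposition \ref{attached}. The same proposition now gives the assertions about $L_n$, and shows that the recollement restricts to $\Db$. By Lemma \ref{outer}, $C_n$ and $R_{n-1}$ are Iwanaga--Gorenstein. The induction hypothesis applies to $R_{n-1}$.

For the converse, Theorem \ref{char} gives an ideal $ReR$ violating condition (c) of Theorem \ref{B}. Take $e_1=1-e$ and $e_2=e$.
\end{proof}

Our construction also shows how far the word `local' in (ii) can be weakened. An algebra $C$ satisfies \emph{Gorenstein symmetry} if $\id_CC$ and $\pd_CDC$ are both finite or both infinite. The implication (a)$\Rightarrow$(b) below is close to arguments in \cite{QH} and to \cite[Proposition 4.3]{CCK}, where all three algebras are assumed to be Iwanaga--Gorenstein. The new point is its converse.

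\begin{Cor}\label{half}
For an algebra $C$, the following conditions are equivalent.
\begin{enumerate}
\item $C$ satisfies Gorenstein symmetry.
\item If $R$ is Iwanaga--Gorenstein and one half of a recollement \eqref{rec} restricts to $\Db$, then so does the other half.
\item If $R$ is Iwanaga--Gorenstein, $eRe\cong C$, and $ReR$ is projective on one side, then $ReR$ has finite projective dimension on the other side.
\end{enumerate}
\end{Cor}
\begin{proof}
Let $X$ be as in Proposition \ref{attached}. If $\pd X$ or $\id X$ is finite, then so is $\pd DC$ or $\id C$. Under (a), the algebra $C$ is then Iwanaga--Gorenstein, so both dimensions of $X$ are finite. Hence Proposition \ref{attached} gives (a)$\Rightarrow$(b). It also gives (b)$\Rightarrow$(c).

Suppose that (a) fails. Conditions (a) and (c) are left-right symmetric, so we may assume $\pd DC<\infty$ and $\id C=\infty$. Apply Proposition \ref{realise} to $X=C\oplus DC$ with $a>\pd DC$. Then $eR$ is projective over $C$, and $ReR$ is projective on the left by Lemma \ref{pd}. Since $\id X=\infty$, its projective dimension on the right is infinite by Proposition \ref{attached}(b). So (c) fails.
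\end{proof}

Thus the comparison of the two sides for arbitrary idempotents is equivalent to the Gorenstein symmetry conjecture. Enomoto has announced a counterexample to this conjecture over every field; see \cite[Introduction]{CH}. Any such counterexample yields an Iwanaga--Gorenstein algebra with an idempotent ideal that is projective on the left and of infinite projective dimension on the right. None of our proofs depends on this announcement.

\section{Examples}

\subsection{Fully stratified algebras that are not standardly stratified}

Let $V$ be a vector space of dimension two and let $\theta\in GL(V)$. Define a graded algebra
\[A=A_\theta=k\oplus V\oplus{\textstyle\bigwedge^2}V,\qquad v\cdot w=\theta(v)\wedge w\quad(v,w\in V).\]
It is local and self-injective. For diagonal $\theta$ it is a quantum exterior algebra, and its eventually self-orthogonal modules go back to Schulz \cite{Sch}. The module calculations below are of a known kind, see \cite{Erd,RZ}; we include them for completeness.

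Given a basis $x,y$ of $V$ and an endomorphism $\varphi$ of a vector space $H$, let $M(x,y,\varphi)=H\oplus H$ be the graded $A$-module in degrees $0$ and $1$ on which $x$ acts as the identity and $y$ as $\varphi$. We call $\dim H$ its \emph{rank}. Write $\tau=D\operatorname{Tr}$.

\begin{Lem}\label{schulz}
\begin{enumerate}
\item For $M=M(x,y,\varphi)$ we have $\tau M\cong M$ and $\Omega M\cong M(\theta^{-1}x,\theta^{-1}y,\varphi)$.
\item Suppose that $\theta$ has infinite order in $PGL(V)$. For each $r\geq1$ there is such a module $M$, indecomposable of rank $r$, with $\dim\End(M)=r^2+r$ and $\underline{\End}(M)\cong k[t]/(t^r)$, and with
\[\Ext^{l+1}_A(M,M)=0=\underline{\Hom}_A(M,\Omega^lM)\qquad(l\geq1).\]
\end{enumerate}
\end{Lem}
\begin{proof}
(a) The kernel of the projective cover $A\otimes H\to M$ is spanned by $\bigwedge^2V\otimes H$ and the elements $\delta(h)=y\otimes h-x\otimes\varphi h$. If $\theta(v)=\alpha x+\beta y$, then
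$v\,\delta(h)=(x\wedge y)\otimes(\alpha h+\beta\varphi h)$. This gives $\Omega M$, and shows that $\delta$ defines a minimal projective presentation.

Hence $\operatorname{Tr}M$ is the quotient of $DH\otimes A$ by the submodule generated by the elements $\lambda\otimes y-\lambda\varphi\otimes x$. Multiplying them on the right by $\theta(x)$ shows that this submodule contains $DH\otimes\bigwedge^2V$. So $\operatorname{Tr}M=DH\oplus DH$, with $x$ acting as the identity and $y$ as $D\varphi$. Its dual is $M$.

(b) For modules $N,N'$ of the above form, of ranks $s,s'$, let $h(N,N')$ be the dimension of the space of degree preserving homomorphisms. Then $\dim\Hom(N,N')=ss'+h(N,N')$. Applying $\Hom(-,N')$ to $0\to\Omega N\to A^s\to N\to0$ gives
\[\dim\Ext^1(N,N')=h(N,N')+h(\Omega N,N'),\]
where $\Omega N$ is graded as in (a).

At most two lines of $V$ are periodic under $\theta$, since otherwise a power of $\theta$ would be scalar. Choose $y$ on a non-periodic line. Let $\varphi$ be a nilpotent Jordan block of size $r$, and put $M=M(x,y,\varphi)$. This module is indecomposable. By (a), $\Omega^iM$ has a graded filtration by modules of rank one whose annihilator in $V$ is $k\theta^{-i}y$. A non-zero degree preserving map between modules of rank one is an isomorphism. So $h(\Omega^iM,\Omega^jM)$ is $0$ for $i\neq j$, and it is $\dim k[\varphi]=r$ for $i=j$.

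It follows that $\Ext^1(\Omega^iM,\Omega^jM)$ has dimension $r$ if $j\in\{i,i+1\}$ and vanishes otherwise. Now use
\[\Ext^{l+1}(M,M)\cong\Ext^1(\Omega^lM,M),\qquad\underline{\Hom}(M,\Omega^lM)\cong\Ext^1(M,\Omega^{l+1}M).\]
These give the stated vanishing, and also $\dim\underline{\End}(M)=r$. The action on the top of $M$ is a surjection $\underline{\End}(M)\to k[\varphi]$, which is therefore bijective.
\end{proof}

If $k$ is not algebraic over a finite field, then it contains some $q\neq0$ that is not a root of unity, and $\theta=\operatorname{diag}(1,q)$ has infinite order in $PGL(V)$.

\begin{Theo}\label{counter}
Let $M$ be as in Lemma \ref{schulz}(b), and put $R=\End_A(A\oplus M)\opp$. Let $e_1$ and $e_2$ be the projections onto $M$ and $A$.
\begin{enumerate}
\item $R$ is Iwanaga--Gorenstein and $\dim R=(r+1)(r+4)$.
\item The idempotents $e_1,e_2$ define a full stratification with strata $C_1\cong k[t]/(t^r)$ and $C_2\cong A$.
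\item The layer $Re_2R$ has infinite projective dimension on both sides. So $R$ is neither left nor right standardly stratified for this ordering.
\item If $r\geq2$, then $R$ is neither left nor right standardly stratified for the other ordering.
\end{enumerate}
\end{Theo}
\begin{proof}
Put $G=A\oplus M$, and let $F_\bullet\to G$ be a minimal projective resolution.

(a) The dimension is $4+2r+2r+(r^2+r)$. The rest is an argument of Auslander and Solberg \cite{AS}. Let $\nu$ be the Nakayama functor of $A$. Since $\Hom(G,\nu F_i)\cong D\Hom(F_i,G)$, there is an exact sequence
\[0\to\Hom(G,\tau G)\to\Hom(G,\nu F_1)\to\Hom(G,\nu F_0)\to DR\to0 .\]
The modules $\tau G\cong M$ and $\nu F_i$ lie in $\add G$, so $\pd_RDR\leq2$. For the other side, apply the same argument to $DG$, using $\tau DM\cong D\tau^{-1}M\cong DM$.

(b) We have $e_2Re_2=A$, $e_2R=G$ and $Re_2=\Hom(G,A)$. Thus $Re_2\otimes_AF_\bullet\cong\Hom(G,F_\bullet)$. The augmented complex $\Hom(G,F_\bullet)\to\Hom(G,G)=R$ has homology $\underline{\Hom}(G,\Omega^{l+1}G)$ at the term $\Hom(G,F_l)$. By Lemma \ref{schulz}, this vanishes for all $l\geq0$. So $Re_2R$ is stratifying. The quotient is $\underline{\End}(M)\opp\cong k[t]/(t^r)$.

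(c) The $A$-module $e_2R=G$ is not projective. Apply Lemma \ref{pd} and Proposition \ref{attached}(c).

(d) The local algebra $e_1Re_1$ has dimension $r^2+r$, which exceeds $2r=\dim e_1Re_2=\dim e_2Re_1$. So neither $e_1R$ nor $Re_1$ is projective over it. If $Re_1R$ were projective on one side, it would be stratifying, and this would contradict Lemma \ref{pd}.
\end{proof}

The cases $r=1$ and $r=2$ give the algebras of dimension $10$ and $18$ in Theorem \ref{C}. They also give recollements of three Iwanaga--Gorenstein algebras of which neither half restricts to $\Db$.

\subsection{Strata with radical cube zero}

Among split local algebras with radical cube zero, the algebras just used are the only ones that violate (T). For weakly symmetric algebras, compare Erdmann's classification \cite{Erd}. The counting argument below adapts that of Huneke, \c{S}ega and Vraciu \cite{HSV} for commutative rings; see also \cite{RZ}.

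\begin{Prop}\label{short}
Let $C$ be a split local algebra with radical $J$, and suppose $J^3=0$. The following conditions are equivalent.
\begin{enumerate}
\item $C$ violates {\rm(T)}.
\item $C\cong A_\theta$ for some $\theta$ of infinite order in $PGL(V)$.
\item $C$ is the top stratum $C_n$ of a fully stratified Iwanaga--Gorenstein algebra whose layer $L_n$ is projective on neither side.
\end{enumerate}
\end{Prop}
\begin{proof}
Theorem \ref{counter} gives (b)$\Rightarrow$(c), and Proposition \ref{attached} gives (c)$\Rightarrow$(a).

Let $X$ be a module violating (T). By Lemma \ref{thick}(c), both $X$ and $DX$ have infinite projective dimension, while $\Tor_l^C(DX,X)=0$ for $l\gg0$. So no syzygy of $X$ or $DX$ has a simple direct summand. Write $t(N)$ and $\rho(N)$ for the dimensions of the top and of the radical of a module $N$. Put $d=\dim J/J^2$, $s=\dim J^2$, $X_j=\Omega^jX$ and $t_j=t(X_j)$.

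For $j\geq1$ we have $J^2X_j=0$ and $\soc X_j=JX_j$. In the sequence $0\to X_{j+1}\to C^{t_j}\to X_j\to0$, this gives
$J^2C^{t_j}\subseteq\soc X_{j+1}=JX_{j+1}\subseteq J^2C^{t_j}$. Hence
\begin{equation}\label{betti}
\rho(X_{j+1})=st_j,\qquad t_{j+1}=dt_j-\rho(X_j).
\end{equation}
Let $N'$ be a direct summand of $\Omega^iDX$, where $i\geq1$. For $j\gg0$ the sequence
\[0\to N'\otimes_CX_{j+1}\to(N')^{t_j}\to N'\otimes_CX_j\to0\]
is exact. Since $N'J^2=0$, the image of $N'J\otimes_CX_{j+1}$ in the middle term is zero, and hence so is its image in the first term. So the first term has dimension $t(N')t_{j+1}$. Counting dimensions gives $t(N')t_{j+1}=\rho(N')t_j$ for $j\gg0$.

Thus $t_{j+1}/t_j$ is eventually a constant $\gamma'$, and $\rho(N')=\gamma't(N')$ for all such $N'$. As all $t_j$ are positive integers, $\gamma'$ is a positive integer. By symmetry there is a positive integer $\gamma$ with $\rho(N)=\gamma t(N)$ for all direct summands $N$ of the $X_j$ with $j\geq1$. Now \eqref{betti} gives $d=\gamma+\gamma'$ and $s=\gamma\gamma'$.

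Consider a projective cover $0\to N\to C^p\to DC\to0$. Its kernel $N$ is a direct summand of $X_1$, possibly zero. As $J^2\neq0$, the module $J^2DC=\soc DC$ is simple. So $JN=N\cap J^2C^p$ has dimension $ps-1$. Therefore $\gamma$ divides both $ps-1$ and $s$, and $\gamma=1$. Likewise $\gamma'=1$, so $d=2$ and $s=1$. Then $4p-4=\dim N=2(p-1)$, whence $p=1$ and $C$ is self-injective. On a complement $V$ of $J^2$ in $J$, multiplication is thus a non-degenerate bilinear form. This means $C\cong A_\theta$ for some $\theta$.

Finally, let $N$ be an indecomposable summand of $X_1$. Since $\gamma=1$, it comes from an indecomposable representation of the Kronecker quiver whose two spaces have equal dimension. By Kronecker's classification, $N\cong M(x,y,\varphi)$ for some $x,y,\varphi$. If $\theta^l$ were scalar for some $l\geq1$, Lemma \ref{schulz}(a) would give $\Omega^lN\cong N$. Then $\Ext^{il}(N,N)\cong\underline{\End}(N)\neq0$ for all $i\geq1$, contrary to Lemma \ref{thick}(a). So (b) holds.
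\end{proof}

\begin{Cor}\label{minimal}
Over any field, a fully stratified Iwanaga--Gorenstein algebra of dimension at most $9$ is properly stratified for the given ordering.
\end{Cor}
\begin{proof}
Suppose that $R$ is not properly stratified, and choose $i$ maximal such that $L_i$ fails to be projective on some side. Then $i\geq2$, and $R_i$ is Iwanaga--Gorenstein by Proposition \ref{attached} and Lemma \ref{outer}. So we may assume $i=n$. Put $e=e_n$, $f=1-e$ and $C=eRe$.

By Proposition \ref{attached} and Lemma \ref{pd}, $C$ violates (T), and neither $eRf$ nor $fRe$ is projective over $C$. A local algebra of dimension at most three is a division algebra, or is split with radical cube zero. Hence $\dim C\geq4$ by Proposition \ref{short}. Since $\Tor_1^C(fRe,eRf)=0$, neither of these two modules is simple, so each has dimension at least two. Finally, $fRf$ has the non-zero proper ideal $fReRf\cong fRe\otimes_CeRf$. Altogether $\dim R\geq4+2+2+2=10$.
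\end{proof}

The last example shows that Lemma \ref{outer} does not extend to recollements of unbounded derived categories.

\begin{Example}
Let $A$ and $M$ be as in Lemma \ref{schulz}(b) with $r=1$. Put
\[C=\begin{pmatrix}A&M\\0&k\end{pmatrix},\qquad g=\begin{pmatrix}1&0\\0&0\end{pmatrix},\]
and regard $A$-modules as $C$-modules. Since $Cg=A$, we have $\Ext^l_C(M,Y)\cong\Ext_A^l(M,gY)$ for every $C$-module $Y$. So $C\oplus M$ is eventually self-orthogonal. The simple module $S$ with $gS=0$ is injective, and $\Omega S\cong M$. Hence $\pd S=\infty$, and $C$ is not Iwanaga--Gorenstein.

The other indecomposable injective module has a submodule $DA\cong A$ with quotient $S^2$. Thus $DC\in\thick(C\oplus M)$, and $\Ext_C^l(DC,C)=0$ for $l\gg0$. By Corollary \ref{occur}, $C$ is nevertheless the corner algebra of a stratifying ideal in an Iwanaga--Gorenstein algebra.
\end{Example}

{\footnotesize
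\begin{thebibliography}{AKLY}
\bibitem[AKLY]{AKLY} L. Angeleri H\"ugel, S. Koenig, Q. Liu and D. Yang, Ladders and simplicity of derived module categories, J. Algebra 472 (2017).
\bibitem[AS]{AS} M. Auslander and \O. Solberg, Gorenstein algebras and algebras with dominant dimension at least 2, Comm. Algebra 21 (1993).
\bibitem[AB]{AB} L. L. Avramov and R.-O. Buchweitz, Support varieties and cohomology over complete intersections, Invent. Math. 142 (2000).
\bibitem[CFX]{CFX} H. Chen, M. Fang and C. Xi, Mirror-reflective algebras and Tachikawa's second conjecture, arXiv:2211.08037.
\bibitem[CH]{CH} H. Chen and J. Hu, Gorenstein symmetry for trivial extensions of finite-dimensional algebras, arXiv:2612.22255.
\bibitem[CCK]{CCK} Y. Chen, T. Cruz and S. Koenig, Stratified algebras, stratifying recollements and Iwanaga--Gorenstein algebras, arXiv:2611.41394.
\bibitem[CK]{CK} Y. Chen and S. Koenig, Recollements of self-injective algebras, and classification of self-injective diagram algebras, Math. Z. 287 (2017).
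\bibitem[CPS]{CPS} E. Cline, B. Parshall and L. Scott, Stratifying endomorphism algebras, Mem. Amer. Math. Soc. 124 (1996).
\bibitem[CM]{CM} T. Cruz and R. Marczinzik, On properly stratified Gorenstein algebras, J. Pure Appl. Algebra 225 (2021).
\bibitem[DP]{DP} K. Diveris and M. Purin, The generalized Auslander--Reiten condition for the bounded derived category, Arch. Math. 98 (2012).
\bibitem[Erd]{Erd} K. Erdmann, Ext-finite modules for weakly symmetric algebras with radical cube zero, arXiv:1511.01418.
\bibitem[Ev]{Ev} L. Evens, The cohomology ring of a finite group, Trans. Amer. Math. Soc. 101 (1961).
\bibitem[HW]{HW} D. Hughes and J. Waschb\"usch, Trivial extensions of tilted algebras, Proc. London Math. Soc. 46 (1983).
\bibitem[HSV]{HSV} C. Huneke, L. M. \c{S}ega and A. N. Vraciu, Vanishing of Ext and Tor over some Cohen--Macaulay local rings, Illinois J. Math. 48 (2004).
\bibitem[MY]{MY} H. Minamoto and K. Yamaura, Homological dimension formulas for trivial extension algebras, J. Pure Appl. Algebra 224 (2020).
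\bibitem[OAI]{OAI} OpenAI, A counterexample to Tachikawa's second conjecture, preprint (2026), github.com/openai/math.
\bibitem[QH]{QH} Y. Qin and Y. Han, Reducing homological conjectures by $n$-recollements, Algebr. Represent. Theory 19 (2016).
\bibitem[RZ]{RZ} C. M. Ringel and P. Zhang, Gorenstein-projective modules over short local algebras, arXiv:1912.02081.
\bibitem[Sch]{Sch} R. Schulz, Boundedness and periodicity of modules over QF rings, J. Algebra 101 (1986).
\bibitem[Tsu]{Tsu} M. Tsukamoto, Standardly stratified structures from tilting modules, arXiv:2610.39805.
\bibitem[ZH]{ZH} B. Zimmermann Huisgen, Predicting syzygies over monomial relations algebras, Manuscripta Math. 70 (1991).
\end{thebibliography}}

\end{document}
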